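\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\Lp}{\mathrm{L}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\Ld}{\mathcal{L}^d}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\tO}{\widetilde{\Omega}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\fq}{f^{\mathrm{qc}}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\res}{\mathbin{\llcorner}}
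\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sys}{sys}

\title{Relaxation of functionals with linear growth on smooth maps into an arbitrary closed manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the $\Lp^1$-relaxation of the functional
\[
u\mapsto\int_\Omega f(x,u(x),\nabla u(x))\dd x,\qquad u\in\C^\infty(\overline\Omega;N),
\]
where $f$ has linear growth, $\Omega$ is a bounded Lipschitz domain and $N$ is a closed Riemannian manifold. Its value at $u\in\BV(\Omega;N)$ is the minimum of an integral functional over the equivariant $\BV$ liftings of $u$ to the universal cover of $N$. No condition is placed on the topology of $\Omega$ or $N$, and $f$ need not be convex or isotropic. In particular, we obtain the relaxed total variation for targets with non-abelian fundamental group, the case excluded from the theorem of Giaquinta and Mucci. The proof combines a gluing construction on cubical grids with blow-up arguments and area-strict continuity in charts.
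\end{abstract}

\section{Introduction}
Let $\Omega\subset\R^d$, $d\geq2$, be a bounded connected open set with Lipschitz boundary, and let $N\subset\R^m$ be a smooth, compact, connected submanifold without boundary. When $f$ grows linearly in its last variable, a sequence on which
\[
\F[u]:=\int_\Omega f(x,u(x),\nabla u(x))\dd x,\qquad u\in\C^\infty(\overline\Omega;N),
\]
is bounded may converge to a map with jumps, a Cantor part and topological singularities. To apply the Direct Method, one therefore has to identify the relaxation
\begin{equation}\label{eqrelax}
\F_{**}[u]:=\inf\Big\{\liminf_{j\to\infty}\F[u_j]\;:\;(u_j)\subset\C^\infty(\overline\Omega;N),\ u_j\to u\text{ in }\Lp^1\Big\}.
\end{equation}

If all of $\W^{1,1}(\Omega;N)$ is admitted in \eqref{eqrelax}, the relaxation is a local functional of the type found by Fonseca and M\"uller \cite{FM} for unconstrained maps. This was proved for spheres in \cite{ACL}, for isotropic integrands in \cite{Mu}, and for general targets and integrands in \cite{BM}. Smooth maps, however, are not dense in $\W^{1,1}(\Omega;N)$ unless $N$ is simply connected \cite{Be}. A vortex can only be removed at a price, and \eqref{eqrelax} is nonlocal, as is the relaxed Dirichlet energy of Bethuel, Brezis and Coron \cite{BBC}.

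For $N=\mathbb S^1$, the relaxed total variation and area can be expressed through minimal connections, Cartesian currents or real-valued $\BV$ phases, see \cite{BMP,DH,GMS,Ig}. For other targets, the main result is due to Giaquinta and Mucci \cite{GM1}. They represent the relaxed total variation on a ball by means of Cartesian currents, provided that $N$ is oriented, $H_1(N)$ has no torsion and $\pi_1(N)$ is \emph{abelian}. Further integrands are treated in the same framework in \cite{GM2}. Commutativity cannot be dispensed with in this approach, since a current records only the homology class of a vortex. In the non-abelian case, Pakzad \cite{Pa} proved a weak density theorem in $\W^{1,1}$, and Canevari and Orlandi \cite{CO} proved that every $\BV$ map has a $\BV$ lifting to the universal cover. To our knowledge, the value of $\F_{**}$ has remained unknown in this case, even for the total variation.

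The purpose of this paper is to determine $\F_{**}$ for every $N$ and every $\Omega$. We write $\mathcal T:=\{(y,A):y\in N,\ A\in(T_yN)^d\}$.

\begin{theorem}\label{thmmain}
Let $f\in\C(\overline\Omega\times\mathcal T)$ satisfy, for some $0<\alpha\leq\beta$,
\begin{equation}\label{H1}
\alpha|A|\leq f(x,y,A)\leq\beta(1+|A|),
\end{equation}
and assume that
\begin{equation}\label{H2}
f^\infty(x,y,A):=\lim_{t\to\infty}\frac{f(x,y,tA)}{t}\quad\text{exists locally uniformly on }\overline\Omega\times\mathcal T.
\end{equation}
Then $\F_{**}$ is finite precisely on $\BV(\Omega;N)$, and for every $u\in\BV(\Omega;N)$,
\[
\F_{**}[u]=\min\big\{\G[v]\;:\;v\text{ is a lifting of }u\big\},
\]
where
\begin{equation}\label{eqG}
\begin{aligned}
\G[v]:={}&\int_\Omega\fq(x,u,\nabla u)\dd x+\int_\Omega(\fq)^\infty\Big(x,u,\frac{\mathrm dD^cu}{\mathrm d|D^cu|}\Big)\dd|D^cu|\\
&+\int_{J_v}K(x,v^+,v^-,\nu_v)\dd\Hd .
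\end{aligned}
\end{equation}
\end{theorem}

Here $\fq$ is the tangential quasiconvex envelope of $f$, and $K$ is given by a cell problem in the universal cover $\tN$ of $N$. Both are defined in Section~\ref{secprelim}. If $\Omega$ is simply connected, a lifting is a $\BV$ map $v\colon\Omega\to\tN$ which projects to $u$ and whose jumps have integrable geodesic length. In general it is an equivariant map on the universal cover of $\Omega$, see Definition~\ref{deflifting}. A lifting may have to jump where $u$ is smooth, and these jumps take the place of the minimal connection.

For the total variation and the area integrand the formula is explicit. Let $\bd$ and $\bd_N$ be the geodesic distances of $\tN$ and $N$, and let $\Pi\colon\tN\to N$ be the covering map.

\begin{corollary}\label{corTV}
Let $f(A)=|A|$ or $f(A)=\sqrt{1+|A|^2}$. For every $u\in\BV(\Omega;N)$,
\[
\F_{**}[u]=\int_\Omega f(\nabla u)\dd x+|D^cu|(\Omega)+\min_v\int_{J_v}\bd(v^+,v^-)\dd\Hd,
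\]
the minimum being taken over the liftings of $u$. There exist smooth maps $u_j\to u$ in $\Lp^1(\Omega;N)$ with
\[
\F[u_j]\to\int_\Omega f(\nabla u)\dd x+|D^cu|(\Omega)+\int_{J_u}\bd_N(u^+,u^-)\dd\Hd
\]
if and only if $u$ has a lifting with $\bd(v^+,v^-)=\bd_N(\Pi v^+,\Pi v^-)$ $\Hd$-almost everywhere on $J_v$.
\end{corollary}

The main work lies in the upper bound. The manifold $\tN$ is in general not compact, the cost of filling its loops need not be controlled by their length, and its higher homotopy groups need not vanish. We deal with these points together by approximating a lifting with maps that are Lipschitz on the cubes of a grid but discontinuous across its faces. Only the paths inserted across the faces need an estimate. All remaining homotopies can be confined to a thin neighbourhood of the $(d-2)$-skeleton, where their energy is negligible.

The paper is arranged as follows. Section~\ref{secprelim} defines the densities in \eqref{eqG} and states the results we quote. Liftings are introduced in Section~\ref{secliftings}, where the lower bound is proved. Section~\ref{secgluing} contains the gluing construction and an upper bound which is sharp in the absolutely continuous part. In Section~\ref{secproof} we treat the singular parts, complete the proofs, and compute the relaxed total variation of a planar vortex in an arbitrary target.

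\section{Preliminaries}\label{secprelim}
We denote by $\BB$ the open unit ball of $\R^d$, by $\omega_{d-1}$ the volume of the unit ball of $\R^{d-1}$, and by $|A|$ the Frobenius norm. We write $\F[u;E]$ and $\G[v;E]$ when the integrals are restricted to a Borel set $E$.

\subsection{Facts about the integrand}
By \eqref{H2}, the perspective function $tf(x,y,A/t)$ extends continuously to $t=0$, with value $f^\infty(x,y,A)$. It is positively $1$-homogeneous in $(t,A)$ and uniformly continuous on compact sets. Hence there is a modulus of continuity $\omega_f$ such that
\begin{align}
|rf(x,y,A/r)-f^\infty(x',y,A)|&\leq\omega_f(r+|x-x'|)(1+|A|),\label{eqmod1}\\
|f(x,y,AM)-f(x',y,A)|&\leq\omega_f(|M-I|+|x-x'|)(1+|A|),\label{eqmod2}
\end{align}
for $0<r\leq1$ and $M\in\R^{d\times d}$ with $|M-I|\leq1$. We say that an integrand $g$ has a \textbf{strong recession function} $g^\infty$ if $g(x',y',tA')/t\to g^\infty(x,y,A)$ whenever $(x',y',A')\to(x,y,A)$ and $t\to\infty$.

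Following \cite{DFMT}, the \textbf{tangential quasiconvex envelope} of $f$ is
\[
\fq(x,y,A):=\inf\Big\{\int_{(0,1)^d}f(x,y,A+\nabla\varphi(\xi))\dd\xi\;:\;\varphi\in\W^{1,\infty}_0((0,1)^d;T_yN)\Big\}.
\]
The extension used in the next lemma is that of \cite{BM,DFMT}.

\begin{lemma}\label{lemqc}
The function $\fq$ is the restriction of a continuous integrand on $\overline\Omega\times\R^m\times\R^{m\times d}$ which is nonnegative, bounded by $C(1+|A|)$, quasiconvex in $A$, and has a strong recession function.
\end{lemma}

\begin{proof}
For $y$ near $N$, let $\bar y$ be the nearest point of $N$ and $P_y$ the orthogonal projection onto $T_{\bar y}N$. Take a cut-off function $0\leq\chi\leq1$, supported near $N$ and equal to $1$ on $N$, and set
\[
g(x,y,A):=\chi(y)\big(f(x,\bar y,P_yA)+|A-P_yA|\big)+(1-\chi(y))|A|.
\]
Let $\mathrm Qg$ be the usual quasiconvex envelope in $A$. If $(y,A)\in\mathcal T$, replacing a test function $\varphi$ by $P_y\varphi$ does not increase its energy, so $\mathrm Qg(x,y,A)=\fq(x,y,A)$.

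Suppose that $c|A|\leq g_i(A)\leq C(1+|A|)$ for $i=1,2$, and that $|g_1-g_2|\leq\varepsilon(1+|A|)$. Almost optimal test functions satisfy $\int|A+\nabla\varphi|\leq C'(1+|A|)$, and so $|\mathrm Qg_1-\mathrm Qg_2|\leq C''\varepsilon(1+|A|)$. Apply this to the functions $tg(x,y,\cdot/t)$, $0\leq t\leq1$, understood as $g^\infty(x,y,\cdot)$ for $t=0$. Their envelopes are equi-Lipschitz in $A$, being quasiconvex with a common linear bound. It follows that $t\,\mathrm Qg(x,y,A/t)$ is jointly continuous up to $t=0$, which proves the remaining assertions.
\end{proof}

\subsection{Facts about $\BV$}
Our notation follows \cite{AFP}. For a $\BV$ map $z$, we write $S_z$ for the approximate discontinuity set, $J_z$ for the jump set, and $D^{\mathrm d}z:=\nabla z\,\Ld+D^cz$ for the diffuse derivative. Outside $S_z$, the symbol $z(x)$ means the approximate limit. We use the chain rule and the \textbf{locality} of $D^{\mathrm d}$: two $\BV$ maps have the same diffuse derivative on the set where their approximate limits agree \cite[Section~3.9]{AFP}. If $z$ takes values in a properly embedded submanifold, then $D^{\mathrm d}z$ is tangent to it (apply the chain rule to test functions vanishing on the submanifold).

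If $U$ is a ball or a cube and $z\in\BV(U)$, then
\begin{equation}\label{eqtrace}
\int_{\partial U}|z|\dd\Hd\leq C_d\Big(\frac1{\diam U}\int_U|z|\dd x+|Dz|(U)\Big).
\end{equation}
By Poincar\'e's inequality, the first term on the right can be omitted if $z$ vanishes on at least half of $U$.

A sequence $(z_j)$ converges \textbf{area-strictly} to $z$ on $U$ if $z_j\to z$ in $\Lp^1(U)$ and
\[
\int_U\sqrt{1+|\nabla z_j|^2}\dd x+|D^sz_j|(U)\to\int_U\sqrt{1+|\nabla z|^2}\dd x+|D^sz|(U).
\]
If $z$ is $\BV$ near the closure of a ball $B$ and $|Dz|(\partial B)=0$, its mollifications converge area-strictly on $B$. Their traces then converge in $\Lp^1(\partial B)$, by \cite[Theorem~3.88]{AFP}.

In the next two theorems, $B\subset\R^d$ is a ball and $g\in\C(\overline B\times\R^k\times\R^{k\times d})$ satisfies $0\leq g\leq C(1+|A|)$ and has a strong recession function.

\begin{theorem}[Rindler and Shaw {\cite[Theorem~1]{RS1}}]\label{thmcont}
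If $z_j\in\W^{1,1}(B;\R^k)$ converge area-strictly to $z\in\BV(B;\R^k)$, then
\[
\int_Bg(x,z_j,\nabla z_j)\dd x\to\int_Bg(x,z,\nabla z)\dd x+\int_B\int_0^1g^\infty\Big(x,z^\theta,\frac{\mathrm dD^sz}{\mathrm d|D^sz|}\Big)\dd\theta\dd|D^sz|,
\]
where $z^\theta=\theta z^++(1-\theta)z^-$ on $J_z$ and $z^\theta=z$ outside $S_z$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~A]{RS2}}, see also \cite{FM}]\label{thmlsc}
If $g$ is quasiconvex in $A$ and $z_j\in\W^{1,1}(B;\R^k)$ converge weakly* in $\BV$ to $z$, then
\[
\liminf_{j\to\infty}\int_Bg(x,z_j,\nabla z_j)\dd x\geq\int_Bg(x,z,\nabla z)\dd x+\int_Bg^\infty\Big(x,z,\frac{\mathrm dD^cz}{\mathrm d|D^cz|}\Big)\dd|D^cz|.
\]
\end{theorem}

\subsection{Coverings and the surface density}
We give $\tN$ the metric for which $\Pi$ is a local isometry. The deck group $G\cong\pi_1(N)$ acts freely, properly discontinuously and cocompactly by isometries. We fix a point $o\in\tN$ and a proper isometric embedding $\tN\subset\R^\ell$, see \cite{Mul}. Euclidean distance is at most $\bd$, and the two are comparable on compact subsets of $\tN$. We identify $T_p\tN$ with $T_{\Pi p}N$.

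For $a,b\in\tN$ and a unit vector $\nu$, let $w_{a,b,\nu}(\xi)$ equal $a$ if $\xi\cdot\nu>0$ and $b$ otherwise.

\begin{definition}[The surface density]
For $\eta>0$, let $\mathcal A_\eta(a,b,\nu)$ be the set of Lipschitz maps $w\colon\overline\BB\to\tN$ with $\int_{\partial\BB}\bd(w,w_{a,b,\nu})\dd\Hd<\eta$. We define
\[
K(x,a,b,\nu):=\sup_{\eta>0}\ \inf_{w\in\mathcal A_\eta(a,b,\nu)}\ \frac1{\omega_{d-1}}\int_\BB f^\infty\big(x,\Pi w(\xi),\nabla(\Pi w)(\xi)\big)\dd\xi.
\]
\end{definition}

The infimum is upper semicontinuous in $(x,a,b,\nu)$ and monotone in $\eta$, so $K$ is Borel. It does not change if $(a,b,\nu)$ is replaced by $(b,a,-\nu)$, or by $(ga,gb,\nu)$ with $g\in G$.

\begin{lemma}\label{lemK}
If $f^\infty=|A|$, then $K=\bd(a,b)$. In general, $\alpha\,\bd(a,b)\leq K\leq\beta\,\bd(a,b)$.
\end{lemma}

\begin{proof}
For $w\in\mathcal A_\eta$, integration along the chords parallel to $\nu$ gives $\int_\BB|\nabla w|\geq\omega_{d-1}\bd(a,b)-\eta$. Conversely, let $w$ depend only on $\xi\cdot\nu$ and traverse a minimising geodesic from $b$ to $a$ within a thin slab around $\nu^\perp$. Then $w\in\mathcal A_\eta$ and $\int_\BB|\nabla w|\leq\omega_{d-1}\bd(a,b)$. The second assertion follows because $\alpha|A|\leq f^\infty\leq\beta|A|$.
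\end{proof}

\section{Liftings and a lower bound}\label{secliftings}
Let $P\colon\tO\to\Omega$ be the universal cover and $\Gamma$ its deck group. Since $\overline\Omega$ is a compact topological manifold with boundary, $\Gamma$ is finitely generated. Given a homomorphism $\rho\colon\Gamma\to G$, a map $v\colon\tO\to\tN$ is \textbf{$\rho$-equivariant} if $v\circ\gamma=\rho(\gamma)v$ for all $\gamma\in\Gamma$. We call $\rho$ \textbf{admissible} if there is a smooth $\rho$-equivariant map, or equivalently if $\rho$ is induced by a continuous map $\Omega\to N$.

Over a convex subset of $\Omega$, we choose a sheet of $\tO$ and regard an equivariant map as defined on that subset. Changing the sheet composes the map with an element of $G$. Thus the jump set $J_v$ and $G$-invariant quantities, such as $\bd(v^+,v^-)$ and $K(x,v^+,v^-,\nu_v)$, are well defined on $\Omega$ up to $\Hd$-null sets. We always regard them in this way.

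\begin{definition}[Liftings]\label{deflifting}
A \textbf{lifting} of $u\in\BV(\Omega;N)$ is a map $v\in\BV_\loc(\tO;\R^\ell)$ such that
\begin{enumerate}
\item[(i)] $v\in\tN$ and $\Pi\circ v=u\circ P$ almost everywhere;
\item[(ii)] $v$ is $\rho$-equivariant for some admissible $\rho$;
\item[(iii)] $\int_{J_v}\bd(v^+,v^-)\dd\Hd<\infty$.
\end{enumerate}
To a lifting we associate the finite measures on $\Omega$
\[
\|D^sv\|:=|D^cu|+\bd(v^+,v^-)\,\Hd\res J_v,\qquad\|Dv\|:=|\nabla u|\,\Ld+\|D^sv\|.
\]
A ball or cube $U\Subset\Omega$ is \textbf{regular} if $\|Dv\|(\partial U)=0$.
\end{definition}

On any compact part of $\tN$, the map $\Pi$ agrees with a map in $\C_c^\infty(\R^\ell;\R^m)$. The chain rule and locality therefore give $D^{\mathrm d}u=\mathrm d\Pi(v)D^{\mathrm d}v$, and so $|D^{\mathrm d}u|=|D^{\mathrm d}v|$. On the boundary of a regular set, $v$ has an approximate limit $\Hd$-almost everywhere.

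\begin{lemma}\label{lemcalc}
Let $v$ be a lifting and let $U\Subset\Omega$ be an open ball or cube.
\begin{enumerate}
\item[(a)] If $\phi\colon(\tN,\bd)\to\R$ is $1$-Lipschitz, then $\phi\circ v\in\BV(U)$ and $|D(\phi\circ v)|\leq\|Dv\|$.
\item[(b)] There is $q\in\tN$ with $\int_U\bd(v,q)\dd x\leq C_d\diam U\,\|Dv\|(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For smooth compactly supported $\phi$, part (a) is the chain rule. A general $\phi$ is the pointwise limit of such functions $\phi_k$ with Lipschitz constants at most $1+1/k$. The functions $\phi_k\circ v$ have bounded variations and converge almost everywhere to a finite limit. By Poincar\'e's inequality they are bounded in $\BV(U)$, and (a) follows by lower semicontinuity on open subsets.

For (b), set $I(x):=\int_U|x-\xi|^{1-d}\dd\|Dv\|(\xi)$. By (a) and the potential estimate for scalar $\BV$ functions, $|\phi(v(x))-\phi(v(x'))|\leq C_d(I(x)+I(x'))$ for almost all $x,x'\in U$. Letting $\phi$ run through the distances from a countable dense subset of $\tN$, we obtain the same bound for $\bd(v(x),v(x'))$. Since $\int_UI\leq C_d\diam U\,\|Dv\|(U)$, we may take $q=v(x')$ for a suitable $x'$.
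\end{proof}

The existence of $\BV$ liftings is a theorem of Canevari and Orlandi \cite{CO}. As we need the intrinsic bound (iii), we include an argument. It cuts the target along generic level sets, as is done for the circle in \cite{DI}.

\begin{lemma}\label{lemexist}
Every $u\in\BV(\Omega;N)$ has a lifting with $\|Dv\|(\Omega)\leq C_N|Du|(\Omega)$.
\end{lemma}

\begin{proof}
Choose $r>0$ and $y_1,\dots,y_k\in N$ so that the balls $B_r(y_i)$ cover $N$ and $\Pi$ has a smooth right inverse on each $N\cap B_{3r}(y_i)$. Let $s_i\in\C_c^\infty(\R^m;\R^\ell)$ agree with this inverse on $N\cap\overline{B_{2r}(y_i)}$. By the coarea formula, there is $t_i\in(r,2r)$ such that $E_i:=\{|u-y_i|<t_i\}$ has perimeter at most $|Du|(\Omega)/r$ in $\Omega$. Put $v:=s_i\circ u$ on $E_i\setminus\bigcup_{j<i}E_j$. Then $|Dv|(\Omega)\leq C_N|Du|(\Omega)$, and $v$ takes its values in a fixed compact subset of $\tN$. Hence $v\circ P$ is the required lifting, with $\rho$ trivial.
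\end{proof}

We next describe a lifting near a typical point, beginning with the jump set.

\begin{lemma}\label{lemjump}
Let $v\in\BV(U;\R^\ell)$ take values in $\tN$ and satisfy $\bd(v,o)\in\BV(U)$. For $\Hd$-almost every $x_0\in J_v$, every set of radii of full measure contains a sequence $r_k\downarrow0$ with
\[
\int_{\partial\BB}\bd\big(v(x_0+r_k\xi),w_{a,b,\nu}(\xi)\big)\dd\Hd(\xi)\to0,\qquad(a,b,\nu):=(v^+,v^-,\nu_v)(x_0).
\]
\end{lemma}

\begin{proof}
As $r\downarrow0$, the functions $\bd(v(x_0+r\,\cdot),w_{a,b,\nu})$ tend to zero in measure on $\BB$. At $\Hd$-almost every $x_0$, the blow-ups of the scalar $\BV$ function $\bd(v,o)$ converge in $\Lp^1(\BB)$. These dominate the former functions up to an additive constant, so the convergence to zero holds in $\Lp^1(\BB)$. Fubini's theorem now provides a suitable radius in each interval $(r/2,r)$.
\end{proof}

Away from the jump set we can work in a single chart. Fix $\delta>0$ such that $4\delta$ is less than the injectivity radius of $N$. For $p\in\tN$, let $\tau_p\colon\tN\to T_p\tN$ be the product of $\exp_p^{-1}$ with a smooth cut-off function which takes values in $[0,1]$, equals $1$ where $\bd(\cdot,p)\leq2\delta$ and vanishes where $\bd(\cdot,p)\geq3\delta$. Then $|\tau_p|\leq3\delta$ and
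\begin{equation}\label{eqtau}
\bd(y,\exp_p\tau_p(y))\leq2\psi_p(y),\qquad\text{where }\psi_p(y):=(\bd(y,p)-\delta)^+.
\end{equation}
Indeed, the left hand side vanishes if $\bd(y,p)\leq2\delta$ and is always at most $\bd(y,p)$.

\begin{lemma}\label{lemchart}
Let $v$ be a lifting and $\lambda:=\Ld+\|Dv\|$. For $\lambda$-almost every $x_0\in\Omega\setminus J_v$ the following holds, with
\[
p:=v(x_0),\qquad z:=\tau_p\circ v,\qquad E:=\{x\notin S_v:\bd(v(x),p)<\delta\}.
\]
As $r\downarrow0$, we have $\lambda(B_r(x_0)\setminus E)=o(\lambda(B_r(x_0)))$ and
\[
\int_{\partial U}\bd(v,\exp_pz)\dd\Hd=o\big(\lambda(B_r(x_0))\big),
\]
uniformly over regular balls and cubes $U\subset B_r(x_0)$ with $\diam U\geq r/2$.
\end{lemma}

\begin{proof}
Since $\lambda(S_v\setminus J_v)=0$, the first assertion follows from the Besicovitch Derivation Theorem, applied to the sets $\{x\notin S_v:v(x)\in O\}$ with $O$ in a countable base of $\tN$. For small $r$, approximate continuity at $x_0$ shows that $\psi_p\circ v$ vanishes on at least half of $U$. Its derivative vanishes on $E$ by locality. Hence \eqref{eqtau}, \eqref{eqtrace} and Lemma~\ref{lemcalc}(a) bound the boundary integral by $C\|Dv\|(U\setminus E)$.
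\end{proof}

We can now prove the lower bound, using the blow-up method of \cite{FM} on the jump set of the limiting lifting.

\begin{proposition}\label{proplower}
Let $u_j\in\C^\infty(\overline\Omega;N)$ converge to $u$ in $\Lp^1$, with $\liminf_j\F[u_j]<\infty$. Then $u\in\BV(\Omega;N)$, and $u$ has a lifting $v$ with $\G[v]\leq\liminf_j\F[u_j]$.
\end{proposition}

\begin{proof}
Passing to a subsequence, we assume that $\F[u_j]$ converges to the lower limit and that $\mu_j:=f(x,u_j,\nabla u_j)\Ld$ converges weakly* in $\Omega$ to a measure $\mu$. By \eqref{H1}, $u_j$ converges weakly* to $u$ in $\BV$.

\emph{Step 1: Compactness.} Let $v_j\colon\tO\to\tN$ be a smooth lifting of $u_j$, equivariant under $\rho_j$. By Lemma~\ref{lemcalc}(b) and the cocompactness of $G$, we can choose $v_j$ so that $\bd(v_j,o)$ is bounded in $\Lp^1$ on one fixed ball of $\tO$. We have $|\nabla\bd(v_j,o)|\leq|\nabla v_j|=|\nabla u_j|\circ P$, and $\tO$ is connected. Therefore $\bd(v_j,o)$ and $v_j$ are bounded in $\W^{1,1}_\loc(\tO)$. Along a subsequence, $v_j\to v$ almost everywhere, where $v\in\BV_\loc(\tO;\R^\ell)$ satisfies (i) and $\bd(v,o)\in\BV_\loc(\tO)$. As $\bd(v_j,o)$ is bounded in $\Lp^{d/(d-1)}_\loc$, we also have $\bd(v_j,v)\to0$ in $\Lp^1_\loc$.

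Given $\gamma\in\Gamma$, choose $x$ such that $v_j(x)$ and $v_j(\gamma x)=\rho_j(\gamma)v_j(x)$ both converge. By proper discontinuity, $\rho_j(\gamma)$ takes only finitely many values. Since $\Gamma$ is finitely generated, $\rho_j$ is constant along a further subsequence, and (ii) follows.

\emph{Step 2: The diffuse parts.} Since $f\geq\fq$, Lemma~\ref{lemqc} and Theorem~\ref{thmlsc} show that $\mu(\overline B)$ is at least the sum of the first two integrals of \eqref{eqG} over $B$, for every ball $B\Subset\Omega$. By differentiation of measures,
\begin{equation}\label{eqlow1}
\mu\geq\fq(x,u,\nabla u)\Ld+(\fq)^\infty\Big(x,u,\frac{\mathrm dD^cu}{\mathrm d|D^cu|}\Big)|D^cu|.
\end{equation}

\emph{Step 3: The jump part.} Let $x_0\in J_v$ and $(a,b,\nu)$ be as in Lemma~\ref{lemjump}. We claim that
\[
\Theta:=\limsup_{r\downarrow0}\frac{\mu(\overline{B_r(x_0)})}{\omega_{d-1}r^{d-1}}\geq K(x_0,a,b,\nu),
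\]
and we may assume that $\Theta<\infty$. By Fatou's lemma, $\liminf_j\int_{\partial B_r(x_0)}\bd(v_j,v)\dd\Hd=0$ for almost every small $r$. Choose the radii $r_k$ of Lemma~\ref{lemjump} among these, and then choose $j_k$ with
\[
\int_{\partial B_{r_k}(x_0)}\bd(v_{j_k},v)\dd\Hd\leq r_k^d,\qquad\mu_{j_k}(B_{r_k}(x_0))\leq\mu(\overline{B_{r_k}(x_0)})+r_k^d.
\]
For each $\eta>0$, the maps $w_k(\xi):=v_{j_k}(x_0+r_k\xi)$ eventually belong to $\mathcal A_\eta(a,b,\nu)$, and
\[
\limsup_{k\to\infty}\int_\BB r_kf\big(x_0+r_k\xi,\Pi w_k,r_k^{-1}\nabla(\Pi w_k)\big)\dd\xi\leq\omega_{d-1}\Theta.
\]
By \eqref{H1}, $\int_\BB|\nabla w_k|$ is bounded. Hence \eqref{eqmod1} allows us to replace the integrand by $f^\infty(x_0,\Pi w_k,\nabla(\Pi w_k))$, which proves the claim. It follows from \cite[Theorem~2.56]{AFP} that
\begin{equation}\label{eqlow2}
\mu\geq K(x,v^+,v^-,\nu_v)\,\Hd\res J_v.
\end{equation}
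Together with Lemma~\ref{lemK}, this gives (iii). The measures on the right of \eqref{eqlow1} and \eqref{eqlow2} are mutually singular, so $\G[v]\leq\mu(\Omega)\leq\lim_j\F[u_j]$.
\end{proof}

\section{Gluing and smooth approximation}\label{secgluing}
The following lemma contains all the topology needed for the upper bound. The device of squeezing a homotopy into a neighbourhood of a skeleton comes from the density theory of Sobolev maps, see \cite{Be,HL}.

\begin{lemma}\label{lemglue}
Let $\rho$ be admissible. Let $\mathcal Q$ be a finite family of closed cubes of a cubical grid, with union $R\subset\Omega$. For each $Q\in\mathcal Q$, let $w_Q\colon Q\to\tN$ be a Lipschitz map, given on one sheet and extended $\rho$-equivariantly to the others. Put
\[
S:=\sum_{F=Q\cap Q'}\int_F\bd(w_Q,w_{Q'})\dd\Hd,
\]
where $F$ runs through the $(d-1)$-faces shared by two cubes of $\mathcal Q$, and the distance is taken on a sheet over $Q\cup Q'$. For every $\varepsilon>0$ there is a continuous map $u'\colon R\to N$, Lipschitz on each cube, which agrees with the maps $\Pi w_Q$ outside a set of measure $\varepsilon$ and satisfies
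\[
\F[u';R]\leq\sum_{Q\in\mathcal Q}\F[\Pi w_Q;Q]+\beta S+\varepsilon.
\]
\end{lemma}

\begin{proof}
Let $v_0$ be a smooth $\rho$-equivariant map. Every map below is chosen on one sheet and transported to the others by equivariance, so its projection to $N$ is well defined.

\emph{Step 1: Paths across the faces.} Fix $0<\sigma<\delta$. Subdivide the grid so finely that each $w_Q$ has oscillation less than $\sigma$ on each new cube. From now on $Q,Q'$ denote cubes of the subdivided grid. For each shared face $F=Q\cap Q'$, we choose a Lipschitz map
\[
c_F\colon Q\times Q'\times[0,1]\to\tN,\qquad c_F(y,y',0)=w_Q(y),\quad c_F(y,y',1)=w_{Q'}(y').
\]
If $Q$ and $Q'$ lie in the same original cube, with map $w$, we take $c_F(y,y',\theta):=w((1-\theta)y+\theta y')$. Otherwise we call $F$ an \emph{old} face. In that case, with $x_F$ the centre of $F$, we let $c_F(y,y',\cdot)$ follow minimising geodesics through the points
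\[
w_Q(y),\quad w_Q(x_F),\quad w_{Q'}(x_F),\quad w_{Q'}(y').
\]
The middle geodesic is fixed and the other two are shorter than $\delta$, so $c_F$ is Lipschitz. For every $x'\in F$, the length of this path is at most $\bd(w_Q(x'),w_{Q'}(x'))+4\sigma$.

\emph{Step 2: Homotopies.} As $Q$ is convex and $\tN$ is connected, there is a Lipschitz map $H_Q\colon Q\times[0,1]\to\tN$ with $H_Q(\cdot,0)=v_0$ and $H_Q(\cdot,1)=w_Q$. For each shared face, define $H_F$ on $Q\times Q'\times\partial([0,1]^2)$ by
\begin{align*}
H_F(y,y',0,t)&:=H_Q(y,t),&H_F(y,y',\theta,0)&:=v_0((1-\theta)y+\theta y'),\\
H_F(y,y',1,t)&:=H_{Q'}(y',t),&H_F(y,y',\theta,1)&:=c_F(y,y',\theta).
\end{align*}
These definitions agree at the corners. The map has a Lipschitz extension to $Q\times Q'\times[0,1]^2$. To obtain it, contract the parameter $(y,y')$ to a point across a collar of $\partial([0,1]^2)$. What remains is a single Lipschitz loop, and it bounds a Lipschitz disc because $\tN$ is simply connected.

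\emph{Step 3: Opening the faces.} Let $\Sigma$ be the union of the $(d-2)$-faces of the cubes and let $0<\eta<1/2$. On $Q\cup Q'$, use coordinates $x=(x',s)$, where $x'\in F$ and $s$ is the signed distance from $F$, positive in $Q'$. Put $b(x'):=\dist(x',\partial F)$, where $\partial F$ is the relative boundary, and
\[
W_F:=\{(x',s):|s|\leq\eta b(x')\}\setminus\Sigma.
\]
These sets are pairwise disjoint, since $F$ is the unique nearest face to any point of $W_F$. For $x\in W_F$, let
\[
x^\pm:=(x',\pm\eta b(x')),\qquad\theta(x):=\frac12+\frac{s}{2\eta b(x')}.
\]
Then $x=(1-\theta)x^-+\theta x^+$ and $|\nabla\theta|\leq(1+\eta)/(2\eta b)$. Define $H$ on $(R\setminus\Sigma)\times[0,1]$ by
\[
H(x,t):=\begin{cases}H_F(x^-,x^+,\theta(x),t)&\text{if }x\in W_F,\\H_Q(x,t)&\text{if }x\in Q\setminus\bigcup_FW_F.\end{cases}
\]
This map is continuous and satisfies $H(\cdot,0)=v_0$. For a constant $M$ depending on all the choices made so far,
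\begin{equation}\label{eqH}
|\partial_tH|\leq M,\qquad|\nabla_xH|\leq\frac{M}{\dist(x,\Sigma)}.
\end{equation}

The map $V:=H(\cdot,1)$ agrees with the maps $w_Q$ except on the sets $W_F$ with $F$ old. There we have $|\nabla V|\leq|\partial_\theta c_F||\nabla\theta|+C$, with $C$ independent of $\eta$. Integrating first in $s$, we obtain
\[
\int_{W_F}|\nabla V|\dd x\leq(1+\eta)\int_F\big(\bd(w_Q,w_{Q'})+4\sigma\big)\dd\Hd+C\Ld(W_F).
\]
The total area of the old faces does not depend on the subdivision. We can therefore choose first $\sigma$ and then $\eta$ so small that $\sum_F\Ld(W_F)<\varepsilon/2$ and, by \eqref{H1},
\[
\F[\Pi V;R]\leq\sum_Q\F[\Pi w_Q;Q]+\beta S+\varepsilon/2.
\]

\emph{Step 4: Removing $\Sigma$.} Let $\chi\colon[0,\infty)\to[0,1]$ be $1$-Lipschitz, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. For $r>0$, put
\[
u'(x):=\Pi H\big(x,\chi(\dist(x,\Sigma)/r)\big).
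\]
Where $\dist(x,\Sigma)\leq r$ we have $u'=\Pi v_0$, so $u'$ extends continuously to $R$ and is Lipschitz on each cube. It agrees with $\Pi V$ outside the set $\{\dist(x,\Sigma)<2r\}$, whose measure is $O(r^2)$. On that set $|\nabla u'|=O(1/r)$ by \eqref{eqH}. Its contribution to the energy is thus $O(r)$, and it suffices to take $r$ small.
\end{proof}

\begin{proposition}\label{proprough}
There is a constant $\Lambda=\Lambda(d,\beta)$ such that, for every $u\in\BV(\Omega;N)$ and every lifting $v$ of $u$,
\begin{equation}\label{eqrough}
\F_{**}[u]\leq\int_\Omega\fq(x,u,\nabla u)\dd x+\Lambda\|D^sv\|(\Omega).
\end{equation}
\end{proposition}

\begin{proof}
Let $h\leq1$ run through a sequence tending to zero. For each $h$, choose a grid of side $h$ whose faces are $\|Dv\|$-null, and let $\mathcal Q_h$ consist of its closed cubes contained in $\Omega$. For $Q\in\mathcal Q_h$, let $e(Q)$ be the infimum, over Lipschitz maps $w\colon Q\to\tN$, of
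\[
\Big(\F[\Pi w;Q]-\int_Q\fq(x,u,\nabla u)\dd x\Big)^++\int_{\partial Q}\bd(v,w)\dd\Hd+h^{-1/2}\int_Q|u-\Pi w|\dd x.
\]
Testing with the constant $q$ of Lemma~\ref{lemcalc}(b), and applying \eqref{eqtrace} to $\bd(v,q)$, we find
\begin{equation}\label{eqe1}
e(Q)\leq\beta h^d+C_d\|Dv\|(Q).
\end{equation}
Define $e_h:=h^{-d}e(Q)$ on each $Q\in\mathcal Q_h$, and $e_h:=0$ elsewhere.

\emph{Step 1: $e_h\to0$ almost everywhere.} Almost every $x_0\in\Omega$ has the following properties. It lies on no face of the grids, Lemma~\ref{lemchart} holds at $x_0$, and $\lambda(B_r(x_0))=O(r^d)$. It is a Lebesgue point of $\fq(x,u,\nabla u)$. Both $u$ and $v$ are approximately differentiable there, and $|Dv-\nabla v(x_0)\Ld|(B_r(x_0))=o(r^d)$.

Fix such a point, let $p$ and $z$ be as in Lemma~\ref{lemchart}, and put $A:=\nabla u(x_0)$. Let $Q=a_h+[0,h]^d$ be the cube containing $x_0$. Since $\tau_p$ extends to a smooth compactly supported map on $\R^\ell$, the chain rule gives
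\[
\int_Q|z-A(x-x_0)|\dd x=o(h^{d+1}),\qquad|Dz-A\Ld|(Q)=o(h^d).
\]
For $\varphi\in\W_0^{1,\infty}((0,1)^d;T_p\tN)$, consider
\[
w(x):=\exp_p\Big(A(x-x_0)+h\varphi\Big(\frac{x-a_h}{h}\Big)\Big).
\]
By \eqref{eqtrace} and Lemma~\ref{lemchart}, $\int_{\partial Q}\bd(v,w)\dd\Hd=o(h^d)$. Moreover $\int_Q|u-\Pi w|\dd x=O(h^{d+1})$, and the continuity of $f$ yields
\[
h^{-d}\F[\Pi w;Q]\to\int_{(0,1)^d}f(x_0,u(x_0),A+\nabla\varphi)\dd\xi.
\]
Taking the infimum over $\varphi$ shows that $e_h(x_0)\to0$.

\emph{Step 2: Summation.} On $Q\in\mathcal Q_h$, let $m_h:=\beta+C_dh^{-d}\int_Q|\nabla u|\dd x$. These functions are equi-integrable, and \eqref{eqe1} gives
\[
e_h\leq\min\{e_h,m_h\}+C_dh^{-d}\|D^sv\|(Q)\quad\text{on }Q.
\]
By Step~1 and Vitali's Convergence Theorem, $\limsup_h\sum_Qe(Q)\leq C_d\|D^sv\|(\Omega)$. Choose maps $w_Q$ which attain the infima $e(Q)$ up to a total error $h$. By the triangle inequality, the quantity $S$ of Lemma~\ref{lemglue} is at most $\sum_Q\int_{\partial Q}\bd(v,w_Q)\dd\Hd$. Let $L$ be the right hand side of \eqref{eqrough} with $\Lambda:=(1+\beta)C_d$. Lemma~\ref{lemglue}, with $\varepsilon=h$, provides maps $u_h$ on $R_h:=\bigcup\mathcal Q_h$ such that
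\[
\int_{R_h}|u_h-u|\dd x\to0,\qquad\limsup_{h\to0}\F[u_h;R_h]\leq L.
\]

\emph{Step 3: The boundary.} As $\partial\Omega$ is Lipschitz, there is a smooth compactly supported vector field on $\R^d$, transversal to $\partial\Omega$, whose flow satisfies $\Phi_t(\overline\Omega)\subset\Omega$ for small $t>0$. Fix such a $t$. For small $h$, the map $u_h\circ\Phi_t$ is Lipschitz near $\overline\Omega$. Mollifying it and projecting onto $N$, we approximate it in $\W^{1,1}$, and hence in energy, by maps in $\C^\infty(\overline\Omega;N)$. Now $u_h\circ\Phi_t\to u\circ\Phi_t$ in $\Lp^1(\Omega)$. A change of variables, together with \eqref{H1} and \eqref{eqmod2}, therefore gives
\[
\F_{**}[u\circ\Phi_t]\leq\limsup_{h\to0}\F[u_h\circ\Phi_t]\leq L+o(1)\qquad\text{as }t\downarrow0.
\]
Finally, $u\circ\Phi_t\to u$ in $\Lp^1$ and $\F_{**}$ is lower semicontinuous, which proves \eqref{eqrough}.
\end{proof}

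\section{Recovery sequences and non-abelian vortices}\label{secproof}
Proposition~\ref{proprough} allows us to insert local competitors into a lifting without matching their boundary values, at a cost of $\Lambda$ times the mismatch. We use this to replace the singular part of $v$ on a family of small balls. The covering argument is in the spirit of \cite{BFM}.

\begin{proof}[Proof of Theorem~\ref{thmmain}]
Let $v$ be a lifting of $u\in\BV(\Omega;N)$, put $\lambda:=\Ld+\|Dv\|$ and fix $\varepsilon>0$. We claim that $\|D^sv\|$-almost every $x_0$ is the centre of arbitrarily small regular balls $B$ which admit a Lipschitz map $w\colon\overline B\to\tN$ with
\begin{equation}\label{eqclaim}
\int_B\fq(x,\Pi w,\nabla(\Pi w))\dd x+\Lambda\int_{\partial B}\bd(v,w)\dd\Hd\leq\G[v;B]+\varepsilon\lambda(B).
\end{equation}

\emph{Case 1: $x_0\in J_v$.} Write $(a,b,\nu):=(v^+,v^-,\nu_v)(x_0)$ and $K_0:=K(x_0,a,b,\nu)$. We may assume that Lemma~\ref{lemjump} holds at $x_0$. Since $J_v$ is countably rectifiable, we may also assume that
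\[
\liminf_{r\downarrow0}\frac{\G[v;B_r(x_0)]}{\omega_{d-1}r^{d-1}}\geq K_0,\qquad\liminf_{r\downarrow0}\frac{\lambda(B_r(x_0))}{\omega_{d-1}r^{d-1}}\geq\bd(a,b)>0.
\]
Given $\eta>0$, choose $w_0\in\mathcal A_\eta(a,b,\nu)$ with $\int_\BB f^\infty(x_0,\Pi w_0,\nabla(\Pi w_0))\dd\xi\leq\omega_{d-1}K_0+\eta$. Take the radii $r_k$ of Lemma~\ref{lemjump} so that the balls $B_{r_k}(x_0)$ are regular, and put $w(x):=w_0((x-x_0)/r_k)$. By \eqref{eqmod1} and the inequality $\fq\leq f$, the left hand side of \eqref{eqclaim} is at most
\[
r_k^{d-1}\big(\omega_{d-1}K_0+(1+\Lambda)\eta+o(1)\big).
\]
If $(1+\Lambda)\eta<\varepsilon\omega_{d-1}\bd(a,b)$, then \eqref{eqclaim} holds for large $k$.

\emph{Case 2: $x_0\notin J_v$.} We may assume that Lemma~\ref{lemchart} holds at $x_0$, and we use its notation $p,z,E$. Let $B$ be a small regular ball centred at $x_0$. Since $|Dz|\leq C\|Dv\|$, the mollifications $z_k$ of $z$ converge area-strictly on $B$, and they satisfy $|z_k|\leq3\delta$. Put $w_k:=\exp_pz_k$ and $\Psi:=\Pi\circ\exp_p$. For $\zeta\in T_p\tN$ and $Z\in(T_p\tN)^d$, define
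\[
g(x,\zeta,Z):=\fq\big(x,\Psi(\bar\zeta),\mathrm d\Psi(\bar\zeta)Z\big),
\]
where $\bar\zeta$ is the nearest point to $\zeta$ in the closed ball of radius $3\delta$. By Lemma~\ref{lemqc}, Theorem~\ref{thmcont} applies to $g$ and $(z_k)$.

On $E$, neither $z$ nor $v$ jumps, and we have $u=\Psi(z)$ and $D^{\mathrm d}u=\mathrm d\Psi(z)D^{\mathrm d}z$ by locality. The set $B\cap E$ therefore contributes exactly $\G[v;B\cap E]$ to the limit in Theorem~\ref{thmcont}. The rest of $B$ contributes at most $C\lambda(B\setminus E)$. Thus
\[
\lim_{k\to\infty}\int_B\fq(x,\Pi w_k,\nabla(\Pi w_k))\dd x\leq\G[v;B]+C\lambda(B\setminus E).
\]
The convergence of the traces gives
\[
\lim_{k\to\infty}\int_{\partial B}\bd(v,w_k)\dd\Hd=\int_{\partial B}\bd(v,\exp_pz)\dd\Hd.
\]
By Lemma~\ref{lemchart}, \eqref{eqclaim} holds with $w=w_k$ once $B$ is small and $k$ is large. This proves the claim.

The measure $\|D^sv\|$ is concentrated on an open set $O\subset\Omega$ with $\Ld(O)<\varepsilon$. By the Vitali--Besicovitch Covering Theorem, there are finitely many balls $B_i$ as in the claim, with disjoint closures in $O$, such that $\|D^sv\|(\Omega\setminus\bigcup_iB_i)<\varepsilon$. Replace $v$ over each $B_i$ by the corresponding map $w_i$, extended equivariantly. The result is a lifting $v_\varepsilon$ of a map $u_\varepsilon\in\BV(\Omega;N)$ which equals $u$ outside $O$, and
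\[
\|D^sv_\varepsilon\|(\Omega)\leq\varepsilon+\sum_i\int_{\partial B_i}\bd(v,w_i)\dd\Hd.
\]
Applying Proposition~\ref{proprough} to $v_\varepsilon$ and summing \eqref{eqclaim}, we obtain
\[
\F_{**}[u_\varepsilon]\leq\G[v]+\varepsilon\lambda(\Omega)+\Lambda\varepsilon.
\]
Since $u_\varepsilon\to u$ in $\Lp^1$ as $\varepsilon\downarrow0$, it follows that $\F_{**}[u]\leq\G[v]$ for every lifting $v$.

By Lemmas~\ref{lemK} and~\ref{lemexist}, $\F_{**}$ is therefore finite on $\BV(\Omega;N)$. It is infinite elsewhere by \eqref{H1}. Finally, a diagonal argument gives a sequence attaining the infimum in \eqref{eqrelax}. Proposition~\ref{proplower}, applied to this sequence, provides a lifting with $\G[v]\leq\F_{**}[u]$. This proves the formula and shows that the minimum is attained.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corTV}]
Both integrands are convex and have $f^\infty=|A|$. Hence $\fq=f$, and $K=\bd(a,b)$ by Lemma~\ref{lemK}, which gives the formula. For any lifting we have, up to $\Hd$-null sets, $J_u=\{x\in J_v:\Pi v^+\neq\Pi v^-\}$, with $u^\pm=\Pi v^\pm$ there. The second assertion now follows from the inequality $\bd(a,b)\geq\bd_N(\Pi a,\Pi b)$.
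\end{proof}

We conclude by evaluating the minimum for a planar vortex. Let $\gamma\colon\mathbb S^1\to N$ be a smooth loop of length $L(\gamma)$, and define
\[
\kappa(\gamma):=\inf_c\sum_{\theta\in\mathbb S^1}\bd\big(c(\theta+),c(\theta-)\big),
\]
where $c\colon\mathbb S^1\to\tN$ has finitely many jumps, is continuous elsewhere, and satisfies $\Pi c=\gamma$. In other words, $\kappa(\gamma)$ is the least total length of loops whose insertion into $\gamma$ makes it contractible. If $G$ is nontrivial, every jump of $c$ costs at least
\[
\sys N:=\inf\{\bd(y,gy):y\in\tN,\ g\in G\setminus\{1\}\}>0.
\]
Thus $\kappa(\gamma)=0$ if $\gamma$ is contractible, and $\kappa(\gamma)\geq\sys N$ otherwise.

\begin{proposition}\label{propvortex}
Let $\Omega$ be the unit disc in $\R^2$, $f(A)=|A|$ and $u(x)=\gamma(x/|x|)$. Then
\[
\int_\Omega|\nabla u|\dd x=L(\gamma),\qquad\F_{**}[u]=L(\gamma)+\kappa(\gamma).
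\]
\end{proposition}

\begin{proof}
The first identity is a computation in polar coordinates. For the second, the liftings $v(x)=c(x/|x|)$ give the upper bound in Corollary~\ref{corTV}. Conversely, let $v$ be any lifting. For almost every $r$, its restriction to $\partial B_r$ is a $\BV$ map projecting to $\gamma$. The jumps of this restriction are the points of $J_v\cap\partial B_r$, with one-sided limits $v^\pm$ (apply \cite[Theorem~3.108]{AFP} in polar coordinates). If their total length is finite, then there are finitely many of them. By the coarea inequality,
\[
\int_{J_v}\bd(v^+,v^-)\dd\mathcal H^1\geq\int_0^1\sum_{J_v\cap\partial B_r}\bd(v^+,v^-)\dd r\geq\kappa(\gamma).\qedhere
\]
\end{proof}

The last example shows that the universal cover in Theorem~\ref{thmmain} cannot be replaced by homological data.

\begin{example}
Suppose that $\pi_1(N)$ is not abelian, and let $\gamma$ represent a nontrivial commutator. The vortex $u$ of Proposition~\ref{propvortex} lifts without jumps to the maximal abelian cover of $N$, so it has no homological singularity. Nevertheless,
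\[
\F_{**}[u]\geq\int_\Omega|\nabla u|\dd x+\sys N.
\]

For a concrete case, let $N$ be the quotient of the unit quaternions $\mathbb S^3$ by the left action of $G=\{\pm1,\pm i,\pm j,\pm k\}$, with the round metric. This is the order parameter space of biaxial nematics. Let $c_0\colon[0,2\pi]\to\mathbb S^3$ be a continuous lift of $\gamma$, with $c_0(2\pi)=gc_0(0)$. A competitor $c$ equals $g_0c_0,\dots,g_nc_0$ on successive arcs, where $g_ng=g_0$. Since $\bd$ is bi-invariant, its cost is $\sum_l\bd(g_{l-1},g_l)\geq\bd(1,g)$, and a single jump attains this bound. Hence $\kappa(\gamma)=\bd(1,g)$. For $\gamma(\theta)=\Pi(e^{i\theta/2})$ we have $g=-1=iji^{-1}j^{-1}$, so $\gamma$ is null-homologous, while
\[
\int_\Omega|\nabla u|\dd x=\pi,\qquad\F_{**}[u]=2\pi.
\]
\end{example}

\end{document}
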